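\documentclass[11pt, a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pco}{\pi_{\mathrm{co}}}
\newcommand{\dco}{\delta_{\mathrm{co}}}
\newcommand{\pu}{\pi_{\therefore}}

\title{A short proof for layered $3$-graphs with vanishing\\ codegree Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The codegree Tur\'an density $\pco(F)$ of a $3$-graph $F$ is the threshold at which the normalized minimum codegree of a large host forces a copy of $F$. The uniform Tur\'an density $\pu(F)$ is the corresponding threshold for hosts that are dense on all vertex sets of linear size. Ding, Lamaison, Liu, Wang and Yang proved that if $F$ is layered, then these two densities vanish together.

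In this paper, we give a short proof of both directions of their theorem. The main step finds an ordered half graph by looking at the prefixes of a random word and their first common neighbors. It replaces an iterated Ramsey argument by a union bound. The embedding then needs one application of Ramsey's theorem for each layer, and all layers are treated in the same way.
\end{abstract}

\section{Introduction}

Tur\'an-type problems ask how dense a hypergraph must be in order to contain a given hypergraph $F$. For $3$-uniform hypergraphs (\emph{$3$-graphs} for short), Erd\H{o}s~\cite{Erdos} showed that every positive edge density suffices precisely when $F$ is tripartite. More $3$-graphs are forced if density is measured on pairs. The \emph{codegree} of two vertices in a $3$-graph $H$ is the number of edges containing both, and $\dco(H)$ denotes the least codegree in $H$. Following Mubayi and Zhao~\cite{MZ}, the \emph{codegree Tur\'an density} of $F$ is
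\[
\pco(F)=\lim_{n\to\infty}\frac1n\max\{\dco(H): H\text{ is an $F$-free $3$-graph on $n$ vertices}\}.
\]
It vanishes, for example, for tight cycles of length at least five with an edge deleted~\cite{PSS}, and it also takes arbitrarily small positive values~\cite{PS}. Whether it vanishes is governed by two conditions, which we now recall.

\subsection{A necessary condition}

The \emph{uniform Tur\'an density} $\pu(F)$ goes back to Erd\H{o}s and S\'os~\cite{ES}. It is the supremum of those $d\in[0,1]$ for which, given any $\eta>0$, there are arbitrarily large $F$-free $3$-graphs $H$ in which each vertex set $U$ spans at least $d\binom{|U|}{3}-\eta|V(H)|^3$ edges. Reiher, R\"odl and Schacht~\cite{RRS} determined when $\pu(F)=0$ (see Theorem~\ref{rrs}), and their criterion led to the following result.

\begin{theorem}[Ding, Liu, Wang and Yang, \cite{DLWY}]\label{necessary}
Every $3$-graph $F$ with $\pco(F)=0$ has $\pu(F)=0$.
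\end{theorem}

An extension to higher uniformities was obtained by Ai, Ding, Liu and Yang~\cite{ADLY}.

\subsection{A sufficient condition}

Given $f:V(F)\to\mathbb N$, call $f(v)$ the \emph{label} of $v$, and write $f(e)$ for the multiset of labels on an edge $e$. The $3$-graph $F$ is \emph{layered} if $f$ can be chosen so that all edges $e,e'$ satisfy the following.
\begin{enumerate}[label=\textup{(\textbf{A\arabic*})}]
\item\label{A1} The largest element of $f(e)$ has multiplicity one.
\item\label{A2} If $f(e)$ and $f(e')$ have the same largest element, then $f(e)=f(e')$.
\item\label{A3} If $f(e)$ and $f(e')$ share two elements, counted with multiplicity, then $f(e)=f(e')$.
\end{enumerate}
The nonempty sets $f^{-1}(a)$ are the \emph{layers} of $F$. Our purpose is to give a simpler proof of the main theorem of~\cite{DLLWY}.

\begin{theorem}[Ding, Lamaison, Liu, Wang and Yang, \cite{DLLWY}]\label{layered}
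For every layered $3$-graph $F$, the conditions $\pco(F)=0$ and $\pu(F)=0$ are equivalent.
\end{theorem}

Yang, Fang and Chen~\cite{YFC} and King, Piga, Sales and Sch\"ulke~\cite{KPSS} recently showed that $\pco(F)=0$ forces $F$ to be layered. Theorem~\ref{layered} is thus part of a complete characterization.

We know of three proofs that a layered $F$ with $\pu(F)=0$ has $\pco(F)=0$. Each has to find $t$ vertices of the host on which several prescribed ordered graphs all appear in many links. The original proof~\cite{DLLWY} grows an ordered half graph one vertex at a time, and applies the hypergraph Ramsey theorem $2t-1$ times in all. Layers attached by tripartite edges form a separate case there, settled by the theorem of Erd\H{o}s. After Sarkies~\cite{Sarkies} had extended the two-layer case to all uniformities, Ding, Han, Jiang, Lamaison and Liu~\cite{DHJLL} did so for any number of layers, using the same iteration with a partite Ramsey theorem. Lin and Zhou~\cite{LZ} characterized vanishing $\ell$-degree Tur\'an density in every uniformity, and their embedding uses the density Hales--Jewett theorem and the Ramsey theorem for ordered structures. The results of~\cite{DHJLL,LZ} are more general than Theorem~\ref{layered}; here we consider only $3$-graphs.

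\medskip

\noindent{\bf Our approach.~}
We obtain the whole half graph at once (Lemma~\ref{word}). Consider a graph on a set of words in dictionary order, and a word $y$ adjacent to $t$ of its prefixes $u_1<\dots<u_t$. Let $v_j$ be the \emph{first} common neighbor of $u_1,\dots,u_j$ after $u_j$, so that $v_j\le y$. The word $v_j$ does not depend on the letter of $y$ that follows $u_j$. If $y$ is random and the alphabet is large, then $v_j$ is unlikely to continue with that letter, and so $v_j<u_{j+1}$. The vertices $u_1,v_1,\dots,u_t,v_t$ then form the half graph.

The next two steps, a single application of Ramsey's theorem and an induction that glues copies of the lower layers, follow~\cite{DLLWY}. We shorten the induction in two ways. As in~\cite{DHJLL}, it carries an ordering of the layers, so no lemmas about the uniform Tur\'an density of glued $3$-graphs are needed. Moreover, by indexing two layers with the same set, we make the tripartite case an instance of the same lemma on graphs. Neither the theorem of Erd\H{o}s nor a partite Ramsey theorem is then required.

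For Theorem~\ref{necessary} we use the random construction of~\cite{DLWY}. Cutting each of its circles at an empty arc gives the required ordering directly, in place of the connectivity and clustering arguments used there.

The only results we quote are Ramsey's theorem, Chernoff's inequality and the criterion of Reiher, R\"odl and Schacht. As in the earlier proofs, the last of these translates $\pu(F)=0$ into a statement about orderings.

\medskip

\noindent{\bf Notations.~}
We write $[m]=\{1,\dots,m\}$ and give its subsets their natural order. If $xyz$ is an edge, then $x$ is a \emph{coneighbor} of the pair $yz$. As in~\cite{DLLWY}, a graph on a linearly ordered set is \emph{half-bipartite} if no vertex has both an earlier and a later neighbor. An \emph{ordered copy} of such a graph is a copy, not necessarily induced, given by an increasing map. A random graph on $[m]$, with any distribution, is \emph{$\varepsilon$-dense} if each pair is an edge with probability at least $\varepsilon$.

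\section{A construction for Theorem~\ref{necessary}}

In this section, we build hosts of linear minimum codegree whose small subhypergraphs all pass the following test.

\begin{theorem}[Reiher, R\"odl and Schacht, \cite{RRS}]\label{rrs}
A $3$-graph $F$ has $\pu(F)=0$ if and only if one can order $V(F)$ linearly and color the pairs covered by edges so that, in each edge $uvw$ with $u<v<w$, the pairs $uv$, $uw$ and $vw$ are red, blue and green, respectively.
\end{theorem}

The color that an edge demands of a pair only records whether the third vertex lies after, between or before the two vertices of the pair. Hence a linear order admits such a coloring exactly when
\begin{equation}\label{V}
\text{there are no two edges $xyz$ and $x'yz$ with $x<y<x'$.}\tag{V}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{necessary}]
Let $h=|V(F)|$, let $q$ be large, and put $N=hq+1$. Take disjoint sets $V_0,V_1,V_2$, with indices modulo $3$, each consisting of $N$ points on a circle. For $x\in V_i$, split $V_i\setminus\{x\}$ into $h$ arcs of $q$ consecutive points. For each $z\in V_{i+1}$, let $I(x,z)$ be one of these arcs, with all choices uniform and independent. The edges of $H$ are the triples $xyz$ such that, for some $i$,
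\[
x,y\in V_i,\qquad z\in V_{i+1},\qquad y\in I(x,z),\qquad x\in I(y,z).
\]

There are two kinds of pairs. A pair inside $V_i$ has all its coneighbors in $V_{i+1}$, and their number has distribution $\mathrm{Bin}(N,1/h^2)$. A pair $xz$ with $x\in V_i$ and $z\in V_{i+1}$ has all its coneighbors in $I(x,z)$, and their number has distribution $\mathrm{Bin}(q,1/h)$. Both means are at least $q/h$, so by Chernoff's inequality a given codegree is below $q/(2h)$ with probability at most $e^{-q/(8h)}$. As there are fewer than $9N^2$ pairs, for large $q$ we can fix an outcome with $\dco(H)\ge q/(2h)\ge |V(H)|/(7h^2)$. Since $\pco(F)=0$, we may assume that $F\subseteq H$.

Each circle has more than $hq$ points, at most $h$ of which belong to $F$. It therefore has $q$ consecutive points outside $F$. Delete them, order the remaining points along the resulting path, and place the three paths one after another. An arc of $q$ points cannot cross a deleted gap, so what remains of it is an interval in this order. Thus, for a pair $yz$ of either kind, the coneighbors of $yz$ in $F$ lie in an interval containing neither $y$ nor $z$. So $F$ satisfies~\eqref{V}, and $\pu(F)=0$ by Theorem~\ref{rrs}.
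\end{proof}

\section{Embedding layered $3$-graphs}

This section contains the other direction of Theorem~\ref{layered}. We prove two lemmas on ordered graphs in Section~\ref{sec:half}, and embed $F$ in Section~\ref{sec:final}.

\subsection{Half-bipartite graphs from a random word}\label{sec:half}

The first lemma is the main step.

\begin{lemma}\label{word}
For every positive integer $t$ and every $\varepsilon\in(0,1]$, there are a finite ordered set $T$ and a random pair $e\in\binom T2$ with the following property. Every graph $G$ on $T$ with $\Pr(e\in E(G))\ge\varepsilon$ contains an ordered copy of every half-bipartite graph on $[t]$.
\end{lemma}

\begin{proof}
Put $s=\lceil t/\varepsilon\rceil$ and $M=s2^s$. Let $T$ be the set of words of length at most $s$ over the alphabet $[M]$, in dictionary order, where a word precedes its extensions. Let $y$ be a uniformly random word of length $s$, and let $y_i$ be its prefix of length $i$, so that $y_0<y_1<\dots<y_s=y$. The pair $e$ consists of $y$ and a uniformly chosen one of $y_0,\dots,y_{s-1}$.

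Fix $G$ as in the statement. For a nonempty set $J\subseteq\{0,\dots,s-1\}$ with largest element $i$, let $c_J(y)$ be the first word after $y_i$ that is adjacent to all $y_j$ with $j\in J$, if there is one. Call $y$ \emph{bad for $J$} if $c_J(y)$ exists and has $y_{i+1}$ as a prefix, and call $y$ \emph{good} if it is bad for no $J$. The first $i$ letters of $y$ determine $c_J(y)$, and then at most one value of the next letter makes $y$ bad for $J$. Hence
\[
\Pr(y\text{ is not good})\le (2^s-1)/M<1/s.
\]
The number of proper prefixes of $y$ adjacent to $y$ is at most $s$, and its expectation is $s\Pr(e\in E(G))\ge t$. The words that are not good contribute less than $1$ to this expectation. So some good word $y$ is adjacent to more than $t-1$ of its prefixes, say to $y_{i_1},\dots,y_{i_t}$ with $i_1<\dots<i_t<s$.

For $j\in[t]$, set $u_j=y_{i_j}$ and $v_j=c_{\{i_1,\dots,i_j\}}(y)$. Since $y$ is itself a common neighbor of $u_1,\dots,u_j$, the word $v_j$ exists and $u_j<v_j\le y$. The words with prefix $y_{i_j+1}$ form an interval that starts at $y_{i_j+1}$ and contains $y$. As $y$ is good, $v_j$ is not in this interval. Hence $v_j<y_{i_j+1}$, and in particular $v_j<u_{j+1}$ if $j<t$. We have found
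\[
u_1<v_1<u_2<v_2<\dots<u_t<v_t\qquad\text{with }u_iv_j\in E(G)\text{ for all }i\le j.
\]

Given a half-bipartite graph on $[t]$, send $j$ to $u_j$ if it has a later neighbor, and to $v_j$ otherwise. This map is increasing, and it takes each edge $ij$ with $i<j$ to $u_iv_j$.
\end{proof}

Next we place all half-bipartite graphs on the same $t$ vertices. This is Lemma~3.7 of~\cite{DLLWY}, and we derive it from Lemma~\ref{word} with the coloring used there.

\begin{lemma}\label{all}
For every positive integer $t$ and every $\varepsilon\in(0,1]$, there are $m\ge t$ and $\delta>0$ such that the following holds. If $X$ is an $\varepsilon$-dense random graph on $[m]$, then some $t$-set $S\subseteq[m]$ satisfies $\Pr(B\subseteq X)\ge\delta$ for every half-bipartite graph $B$ on $S$.
\end{lemma}

\begin{proof}
Take $T$ and $e$ from Lemma~\ref{word} for $t$ and $\varepsilon/2$, and define $\delta$ by $\binom{|T|}{t}\delta=\varepsilon/2$. By Ramsey's theorem, there is an $m$ such that every coloring of the $t$-subsets of $[m]$ by graphs on $[t]$ has a monochromatic set of size $|T|$.

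Suppose that no $S$ is as required. Color each $S$ by a half-bipartite graph on $[t]$ whose ordered copy on $S$ lies in $X$ with probability less than $\delta$. Take a monochromatic set of size $|T|$, say of color $B$, and identify it with $T$ in increasing order. By the union bound, $X[T]$ contains an ordered copy of $B$ with probability less than $\varepsilon/2$. For every other outcome of $X$, Lemma~\ref{word} shows that $e$ is an edge with probability less than $\varepsilon/2$. Choosing $e$ independently of $X$, we get $\Pr(e\in E(X))<\varepsilon$, which is impossible as $X$ is $\varepsilon$-dense.
\end{proof}

\subsection{Putting the layers together}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{layered}]
One direction is Theorem~\ref{necessary}. For the other, let $F$ be layered by $f$ and suppose that $\pu(F)=0$. By Theorem~\ref{rrs}, some order of $V(F)$ satisfies~\eqref{V}. Restricting it, we obtain an order on each layer such that
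\begin{equation}\label{L}
\text{there are no two edges $xyz$ and $x'yz$ with $x,y,x'$ in one layer and $x<y<x'$.}\tag{L}
\end{equation}
We show by induction on the number of layers that every layered $3$-graph $F$ with orders satisfying~\eqref{L} has $\pco(F)=0$.

If there is only one layer, then $F$ is edgeless by~\ref{A1} and there is nothing to prove. Otherwise let $Z$ be the layer with the largest label, and call this label $c$. If all vertices of $Z$ are isolated, we apply the induction hypothesis to $F-Z$. If not, then by~\ref{A1} and~\ref{A2} there are $a\le b<c$ such that every edge meeting $Z$ has labels $a,b,c$. List the vertices with label $a$ or $b$ as $w_1,\dots,w_t$, following the order of each layer and starting with layer $f^{-1}(a)$. For $z\in Z$, let $B_z$ be the graph on $[t]$ in which $ij$ is an edge when $w_iw_jz\in E(F)$. Then
\begin{equation}\label{ends}
f(w_i)=a\quad\text{and}\quad f(w_j)=b\qquad\text{whenever $ij\in E(B_z)$ and $i<j$.}
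\end{equation}
Each $B_z$ is half-bipartite, by~\eqref{L} if $a=b$ and by~\eqref{ends} if $a<b$. Fix $\varepsilon\in(0,1]$, and take $m$ and $\delta$ from Lemma~\ref{all}.

\medskip

\noindent{\bf Gluing the lower layers.}
We build a $3$-graph $F^*$ starting from the vertex set $C=\{a,b\}\times[m]$, which is a single copy of $[m]$ when $a=b$. For every $t$-set $S=\{s_1<\dots<s_t\}\subseteq[m]$, add a copy $F_S$ of $F-Z$ in which $w_i$ is the vertex $(f(w_i),s_i)$ and all other vertices are new. Label the vertices of $C$ by their first coordinate, and let the new vertices keep their labels from $F$. Every edge of $F^*$ has the same labels as an edge of $F-Z$, so $F^*$ is layered, with one layer fewer than $F$. Order each layer in $C$ by the second coordinate. Order each other layer copy by copy, keeping the given order within a copy. Then every $F_S$ satisfies~\eqref{L}.

Suppose that two edges $xyz$ and $x'yz$ of $F^*$ violate~\eqref{L}. Since $f(x)=f(y)$, condition~\ref{A1} gives $f(y)<f(z)$. If $y$ and $z$ were both in $C$, their labels would be $a$ and $b$. Then~\ref{A3} for $F$ would give $f(x)=c$, a label that does not occur in $F^*$. So one of $y,z$ is a new vertex. It lies in only one copy $F_S$, which must contain both edges, a contradiction. Hence $F^*$ satisfies~\eqref{L}, and $\pco(F^*)=0$ by induction.

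\medskip

\noindent{\bf Adding the top layer.}
Let $n$ be large and let $H$ be an $n$-vertex $3$-graph with $\dco(H)\ge\varepsilon n$. As $\pco(F^*)=0$, we may assume that $F^*\subseteq H$. Choose $v\in V(H)$ uniformly at random, and let $X$ be the graph on $[m]$ in which $r<r'$ are adjacent when
\[
\{(a,r),\,(b,r'),\,v\}\in E(H).
\]
By the codegree condition, $X$ is $\varepsilon$-dense. Let $S=\{s_1<\dots<s_t\}$ be given by Lemma~\ref{all}. For each $z\in Z$, there are then at least $\delta n$ vertices $v$ such that $\{(a,s_i),(b,s_j),v\}\in E(H)$ for all $ij\in E(B_z)$ with $i<j$. By~\eqref{ends}, the vertices $(a,s_i)$ and $(b,s_j)$ are the copies of $w_i$ and $w_j$ in $F_S$, so any such $v$ can play the role of $z$. Since $\delta n\ge|V(F)|$, we can choose these vertices, one for each $z\in Z$, to be distinct and outside $F_S$. No edge of $F$ has two vertices in $Z$, so they extend $F_S$ to a copy of $F$. As $\varepsilon$ was arbitrary, $\pco(F)=0$.
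\end{proof}

\section{Concluding Remarks}

Lemma~\ref{word} can be phrased in terms of the relative Tur\'an density of ordered graphs, introduced by Reiher, R\"odl, Sales and Schacht~\cite{RRSS}. The pair $e$ is a uniformly random edge of the graph that joins each word of length $s$ to its proper prefixes. The lemma therefore says that half-bipartite graphs have relative Tur\'an density zero. This fact is known: see Theorem~1.3 of Brada\v{c}, Gishboliner, Illingworth, Janzer, Ranganathan, Versteegen and Williams~\cite{BGIJRVW}. Spreading the edges of a host over many scales is also a familiar idea in that subject. Our contribution to this step is the proof by first common neighbors.

The remaining Ramsey argument is inherent in Lemma~\ref{all}, because that lemma implies Ramsey's theorem for graphs. Indeed, color the pairs of $[m]$ with $r$ colors and let $X$ be a uniformly random color class, which is $(1/r)$-dense. Every half-bipartite graph on the resulting set $\{s_1<\dots<s_t\}$ is monochromatic. For $i<j$, the pairs $s_is_j$, $s_is_t$ and $s_1s_t$ form such a graph, so all pairs of the set have the color of $s_1s_t$.

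\end{document}
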